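\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\title{The size function for Galois number fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van der Geer and Schoof conjectured that the size function $h^0$ of a Galois number field is largest at the trivial Arakelov class. We prove this for every Galois extension of $\Q$ of sufficiently large degree, with no condition on its Galois group, signature or discriminant. One input is a recent lower bound for heights in terms of the root discriminant.
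\end{abstract}

\maketitle

\section{Introduction}

The size function $h^0$ of a number field $F$ measures the space of sections of an Arakelov divisor. It was defined by van der Geer and Schoof \cite{GS}, who made the following prediction about its restriction to the Arakelov class group $\Pic_F^0$.

\textit{Conjecture}. If $F$ is Galois over $\Q$ or over an imaginary quadratic field, then $h^0$ attains its maximum on $\Pic^0_F$ at the trivial class.

This is known for quadratic fields (Francini \cite{Fr}), quadratic extensions of imaginary quadratic fields (Tran \cite{Tr}), cyclic cubic fields (Tran and Tian \cite{TT}) and imaginary cyclic sextic fields (Tran, Tian and Feaver \cite{TTF}). All these fields have unit rank at most $2$. We settle the conjecture over $\Q$ in all but finitely many degrees.

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. If $F$ is Galois over $\Q$ of degree $n\ge n_0$, then $h^0$ has its unique global maximum on $\Pic^0_F$ at the trivial class $D_0=(O_F,1)$.
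\end{thm}

The nonzero vectors of a divisor of degree $0$ have squared length at least $n$. Compared with a root of unity, a vector of squared length $(1+\delta)n$ contributes to $e^{h^0}$ with weight $e^{-\pi\delta n}$. So we need to bound the number of such vectors by $e^{\beta\delta n}$ with $\beta<\pi$. Most of the paper is devoted to this.

\begin{thm}\label{count}
Let $F$ be Galois over $\Q$ of sufficiently large degree $n$, and let $\delta\ge n^{-1/10}$. The lattice of a divisor of degree $0$ has at most $e^{3.141\,\delta n}$ nonzero vectors of squared length at most $(1+\delta)n$.
\end{thm}

For small $\delta$, the uniform counts of points of bounded height in \cite{LM} give an exponent of order $\sqrt\delta\,n$, which is far too large.

Both theorems rely on a height bound of Jha and Thangadurai \cite{JT}, stated here as Theorem \ref{JT}. They deduce it from the absolute spectral height theorem of OpenAI. These two works are recent preprints, and we use them only to obtain \eqref{rdlow}. We do not compute $n_0$. Nor do we treat imaginary quadratic base fields, over which the height bound has a weaker exponent that does not suffice for our estimates.

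We split the short vectors into three cases. For $\delta\ge e^{-117.5}$ (Section \ref{case1}) we view a set of small elements as a code and apply the linear programming method of \cite{MRRW,KL}. We use it in the form of a ``pretty good measurement'', as Alrabiah and Guruswami \cite{AG} do for binary codes. This loses a factor $\log(1/\delta)$, so it cannot handle smaller $\delta$.

For $n^{-1/10}\le\delta<e^{-117.5}$ (Section \ref{case2}) we show that an excess of short vectors forces a small root discriminant, contradicting Theorem \ref{JT}. The tools are Frobenius congruences, as in Dobrowolski \cite{Do}, and a reverse Minkowski inequality. We need explicit constants in the latter, so we prove it, following the variational strategy of Regev and Stephens-Davidowitz \cite{RS} (see also \cite{LRR}).

For smaller $\delta$ (Section \ref{case3}), only the powers of a single unit matter. The argument there is close to that of Amoroso and Masser \cite{AM}. Theorem \ref{main} is deduced in Section \ref{final}. Sections \ref{prelim} and \ref{tools} contain the background and the tools.

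\section{Preliminaries}\label{prelim}

Throughout, $F$ is Galois over $\Q$ with group $G$, and its degree $n$ exceeds a suitable absolute constant. We write $\mu$ for its group of roots of unity and $w=\#\mu$. The root discriminant of a number field $K$ is $\rd(K)=|\Delta_K|^{1/[K:\Q]}$. Implied constants are absolute. We put
\[
\phi(t)=e^{2t}-1-2t,\qquad \Phi(\nu)=(1+\nu)\log(1+\nu)-\nu\log\nu .
\]
At most $e^{d\Phi(\nu)}$ vectors in $\Z_{\ge0}^d$ have coordinate sum at most $\nu d$. A random vector in $\Z_{\ge 0}^d$ with expected sum at most $\nu d$ has entropy at most $d\Phi(\nu)$.

\subsection{Arakelov divisors and the function $h^0$}
See \cite{GS,Sch} for details. We let $\sigma$ run over all $n$ embeddings $F\to\C$, and give $F_\R=F\otimes\R$ the norm $\|x\|^2=\sum_\sigma|x_\sigma|^2$. An \textit{Arakelov divisor} $D=(I,u)$ consists of a fractional ideal $I$ and positive numbers $u_\sigma=u_{\bar\sigma}$. Its lattice is $uI\subset F_\R$. It has degree $0$ if $N(D):=N(I)\prod_\sigma u_\sigma$ equals $1$. The group $\Pic_F^0$ consists of the divisors of degree $0$ modulo those of the form $(x^{-1}O_F,|x|)$, and
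\[
h^0(D)=\log\sum_{x\in I}e^{-\pi\|ux\|^2}.
\]

Let $D$ have degree $0$. The letter $v$ denotes an embedding or a prime ideal. For $x\in F^*$ put
\[
\ell^D_\sigma(x)=\log|u_\sigma\sigma(x)|,\qquad \ell^D_{\mathfrak p}(x)=-\operatorname{ord}_{\mathfrak p}(xI^{-1})\log N(\mathfrak p).
\]
Then $\sum_v\ell_v^D(x)=0$. So for nonzero $x\in I$ we have
\begin{equation}\label{excess}
\cE_D(x):=\|ux\|^2-n=\sum_\sigma\phi(\ell^D_\sigma(x))+2\sum_{\mathfrak p}|\ell^D_{\mathfrak p}(x)|.
\end{equation}
Let $S(D,\delta)$ be the set of nonzero $x\in I$ with $\cE_D(x)\le\delta n$. Let $\cN(\delta)$ be the maximum of $\log\#S(D,\delta)$ over all $D$ of degree $0$.

\subsection{Heights}
Write $\ell=\ell^{D_0}$. The Weil height of $x\in F^*$ is $h(x)=\frac1{2n}\sum_v|\ell_v(x)|$. For a finite set $T\subset F^*$, put
\[
h(T)=\frac1n\sum_v\max_{x\in T}\ell_v(x),\qquad \eta(T)=\frac1{(\#T)^2}\sum_{x,y\in T}h(x/y),
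\]
and let $d(T)$ be the dimension of the $\Q$-span of $T$. These quantities do not change when $T$ is scaled, and $h(TT')=h(T)+h(T')$. To estimate $\eta$ we use the classical bound for Gini's mean difference: for independent, identically distributed real random variables,
\begin{equation}\label{gini}
\E|Z-Z'|\le\tfrac2{\sqrt3}(\E Z^2)^{1/2}.
\end{equation}

\begin{lem}\label{small}
Let $\delta\le0.04$, $T\subset S(D,\delta)$ and $x,y\in T$. Then
\[
\eta(T)\le\sqrt{\delta/6}+\delta/2,\qquad \frac1n\sum_v|\ell_v^D(x)|\le\sqrt{\delta/2}+\delta/2\le\sqrt\delta ,
\]
and $h(x/y)\le\sqrt\delta$.
\end{lem}
\begin{proof}
Put $\gamma(t)=t$ for $t\ge0$ and $\gamma(t)=e^t-1$ for $t\le0$. Both $\gamma(t)^2$ and $|t-\gamma(t)|$ are at most $\phi(t)/2$. By \eqref{excess}, $\ell^D(x)$ is the sum of a vector supported on the embeddings, of squared length at most $\delta n/2$, and a vector of $1$-norm at most $\delta n/2$. Apply \eqref{gini} and the Cauchy--Schwarz inequality.
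\end{proof}

We use two lower bounds for heights.

\begin{thm}[Amoroso and David \cite{AD}]\label{AD}
For each $m$ there are $c_m,\kappa_m>0$ such that multiplicatively independent elements $x_1,\dots,x_m$ of a number field of degree $n$ satisfy $h(x_1)\cdots h(x_m)\ge c_mn^{-1}(\log3n)^{-\kappa_m}$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2 and Lemma 3.7(a)]{JT}}]\label{JT}
Let $K$ be Galois over $\Q$. If $x\in K^*$ is not a root of unity, then $h(x)>0.1078\,\rd(K)^{-2}$.
\end{thm}

\subsection{Lattices}
For a Euclidean lattice $L$ of rank $r$, put
\[
c(L)=\operatorname{covol}(L)^{1/r},\qquad \psi_L(a)=\log\sum_{x\in L}e^{-a|x|^2}.
\]
Let $c_{\min}(L)$ be the minimum of $c(W)$ over the nonzero sublattices $W$. We call $L$ \textit{stable} if $c_{\min}(L)=c(L)=1$. The following facts are standard (see \cite{RS}); the first two come from Poisson summation.

\begin{itemize}
\item[(L1)] The sum of $e^{-a|x|^2}$ over a translate of $L$ is at most $e^{\psi_L(a)}$. Hence $\psi_L\le\psi_W+\psi_{L/W}$ for primitive $W\subset L$. Also, if $x\in L$ has probability proportional to $e^{-|x|^2/2s^2}$, then $\E e^{\langle x,y\rangle}\le e^{s^2|y|^2/2}$.
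\item[(L2)] $\psi_L(1/2s^2)\ge r\log\bigl(s\sqrt{2\pi}/c(L)\bigr)$.
\item[(L3)] $L$ has a filtration with successive quotients $c_iL_i$, where the $L_i$ are stable and $c_{\min}(L)=c_1<c_2<\cdots$.
\item[(L4)] The stable lattices of rank $r$ form a compact set, closed under duality. If $W$ is a sublattice of covolume $1$ of a stable $L$, then $W$ and $L/W$ are stable. If there is no such $W$ with $0\ne W\ne L$, then all lattices of covolume $1$ near $L$ are stable.
\end{itemize}

\section{Some results}\label{tools}

\subsection{A linear programming bound for small elements}
Let $T\subset F^*$ be finite and let $u_\sigma=u_{\bar\sigma}>0$. Write $u_\sigma\sigma(x)=e^{t_\sigma(x)+i\theta_\sigma(x)}$ and
\[
w_j(x)=\bigl(e^{-j|t_\sigma(x)|+ij\theta_\sigma(x)}\bigr)_\sigma\in F_\R .
\]

\begin{lem}\label{LP}
Let $J\le10^4$. For $1\le j\le J$ let $\nu_j\in[0,1]$, and let $\Pi_j$ be an orthogonal projection of $F_\R$ of rank $d_j$ with $\|\Pi_jw_j(x)\|^2\ge a_jn>0$ on $T$. Suppose that
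\[
\sum_j\frac{2a_j}j\sqrt{\nu_j}\,(1-\sqrt{\nu_j})\ge\eta(T)+n^{-1/3}.
\]
Then $\log\#T\le\sum_jd_j\Phi(\nu_j)+n^{4/5}$.
\end{lem}
\begin{proof}
Suppose that the conclusion fails. We construct a random pair in $T$ that violates the product formula.

Rescale $\Pi_jw_j(x)$ to squared length $d_j\nu_j$, and let $z(x)$ be the concatenation of these $J$ vectors. In the real $L^2$ space of the standard Gaussian measure on $\prod_j\R^{d_j}$, consider the unit vectors $e_x(g)=\exp(\langle z(x),g\rangle-|z(x)|^2)$. Let $R$ be the average of the projections $e_xe_x^{\mathsf T}$. Taking inverses on its range, put
\[
p(x,y)=\langle e_x,R^{-1/2}e_y\rangle^2/(\#T)^2 .
\]
This is a probability distribution on $T\times T$ with uniform marginals. By Schur's product theorem it is a positive semidefinite matrix. The constant vector is an eigenvector, so $p-(\#T)^{-2}$ is positive semidefinite as well, with zero row sums. The kernel $h(x/y)$ is a sum of kernels $|s-s'|$, so it is conditionally negative definite. Therefore
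\begin{equation}\label{Eh}
\E_p\,h(x/y)\le\eta(T).
\end{equation}

Next we bound the diagonal. The Hermite degree of $e_x$ in the $j$th block of variables is Poisson distributed with mean $d_j\nu_j$. Let $Q$ be the projection onto the polynomials of degree at most $d_j\nu_j+n^{3/4}$ in each block. Then $|e_x-Qe_x|^2\ll n^{-1/2}$ and $\log\tr Q\le\sum d_j\Phi(\nu_j)+O(n^{3/4}\log n)$. The positive operators $R^{-1/2}e_xe_x^{\mathsf T}R^{-1/2}/\#T$ add up to a projection. Hence
\begin{equation}\label{diag}
\sum_xp(x,x)\le2\tr Q/\#T+O(n^{-1/2})\ll n^{-1/2}.
\end{equation}

Now we show that $x$ and $y$ are correlated. Fix $j$, and write $d=d_j$ and $\nu=\nu_j$. Let $f_1(x),\dots,f_d(x)$ be the coordinates of $\Pi_jw_j(x)$, and let $A_i$ be the average of $f_i(x)e_xe_x^{\mathsf T}$. Then
\[
\E_pf_i(x)f_i(y)=\tr(A_iR^{-1/2}A_iR^{-1/2}).
\]
Multiplication by the variable $g_i$ is $\partial_i+\partial_i^*$, where $\partial_ie_x=z_i(x)e_x$ and $[\partial_i,\partial_i^*]=1$. Thus $\sum_i\tr(A_ig_i)\ge2\sqrt{a_jn\,d\nu}$. Let $m_i$ be the average of $z_i(x)^2$. The operators $\partial_iR^{1/2}$ and $\partial_i^*R^{1/2}$ have Hilbert--Schmidt norms $\sqrt{m_i}$ and $\sqrt{1+m_i}$. So
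\[
\sum_i\tr(g_iR^{1/2}g_iR^{1/2})\le2\sum_i\Bigl(m_i+\sqrt{m_i(1+m_i)}\Bigr)\le2d\Bigl(\nu+\sqrt{\nu(1+\nu)}\Bigr).
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{bias}
\E_p\langle\Pi_jw_j(x),\Pi_jw_j(y)\rangle\ge2a_jn\sqrt{\nu_j}\,(1-\sqrt{\nu_j}).
\end{equation}

Finally, put $\zeta_\sigma=\exp\bigl(-|t_\sigma(x)-t_\sigma(y)|+i\theta_\sigma(x)-i\theta_\sigma(y)\bigr)$ and $r=1-1/n$. Consider
\[
\kappa(x,y)=-\sum_\sigma\log|1-r\zeta_\sigma|=\sum_{j\ge1}\frac{r^j}j\sum_\sigma\operatorname{Re}\zeta_\sigma^j .
\]
We have $\kappa(x,x)=n\log n$. For $x\ne y$, the product formula for $1-x/y$ and the inequality $|1-r\zeta_\sigma|^2\ge r|1-\zeta_\sigma|^2$ give $\kappa(x,y)\le nh(x/y)+1$. By \eqref{Eh} and \eqref{diag},
\[
\E_p\kappa\le n\eta(T)+O(\sqrt n\log n).
\]
On the other hand, the kernel $e^{-|s-s'|}-e^{-|s|}e^{-|s'|}$ is positive semidefinite. Hence so are all the kernels $\sum_\sigma\operatorname{Re}\zeta_\sigma^j$, and for $j\le J$ they remain so after subtracting $\langle\Pi_jw_j(x),\Pi_jw_j(y)\rangle$. Since $p$ is positive semidefinite, \eqref{bias} yields $\E_p\kappa\ge n\eta(T)+n^{2/3}-O(1)$. This is a contradiction.
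\end{proof}

\begin{cor}\label{LPcor}
Let $n^{-1/10}\le\eta\le\xi\le10^{-3}$. Suppose that $\eta(T)\le\eta$, and that $\sum_\sigma|t_\sigma(x)|\le\xi n$ and $\|ux\|^2\le(1+\xi)n$ on $T$. Let $d$ be an integer with $d(T)\le d\le n$, and put $\omega=n/d+\pi^2/6-1$. Then
\[
\log\#T\le(1.00015+35\xi)\,\frac{\eta^2n}{4\omega}\Bigl(\log\frac{\omega^2}{\eta^2}+3.53\Bigr)+n^{4/5}.
\]
\end{cor}
\begin{proof}
Take $J=10^4$. For $j\ge2$ take $\Pi_j=1$ and $a_j=e^{-2j\xi}$. Let $\Pi_1$ project onto a space of dimension $d$ containing $uT$. Since $\langle w_1(x),ux\rangle\ge(1-2\xi)n$, we may take $a_1=1-5\xi$. Put
\[
y=(1.00007+17\xi)\frac\eta{2\omega},\qquad \sqrt{\nu_j}=\frac{yn}{jd_j}\le0.51\xi .
\]
The sum in the hypothesis of Lemma \ref{LP} is at least $2y\omega(1-16.3\xi-6.1\cdot10^{-5})$, which exceeds $\eta+n^{-1/3}$. For the conclusion, use $\Phi(\nu)\le\nu(1+\nu-\log\nu)$, together with $\sum d_j\nu_j\le y^2n\omega$, $\nu_j\ge y^2/j^2$ and $\sum_j2j^{-2}\log j<1.876$.
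\end{proof}

\subsection{An explicit reverse Minkowski inequality}
For a lattice $L\subset\R^r$ of covolume $1$, let $f_s$ be the density on $\R^r/L$ of a centred Gaussian with covariance $s\cdot\mathrm{Id}$. Put
\[
H_L(s)=\int f_s\log f_s,\qquad J_s=\int\frac{\nabla f_s\,\nabla f_s^{\mathsf T}}{f_s}.
\]
By the heat equation, the derivative of $H_L$ with respect to the covariance matrix is $-J_s/2$, and $\frac d{ds}\tr J_s=-\int|\Hess\log f_s|^2f_s$. Matrix norms are Hilbert--Schmidt norms. Put $s_*=1/(2\pi e)$.

\begin{lem}\label{shannon}
If $L$ is stable of rank $r$, then $H_L(s)\le\frac r4\log(1+s_*^2/s^2)$.
\end{lem}
\begin{proof}
Take the least $r$ for which this fails. The difference of the two sides tends to $0$ as $s\to0$ or $s\to\infty$, uniformly in $L$. So it has a positive maximum at some $(L,s)$. If $0\ne W\ne L$ had covolume $1$, the chain rule for entropy would give $H_L\le H_W+H_{L/W}$, against the choice of $r$. By (L4), $L$ is therefore a critical point among all lattices of covolume $1$. Hence $sJ_s=m\cdot\mathrm{Id}$ for some $m>0$.

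Let $Z$ be a standard Gaussian vector and put $g(Z)=-\sqrt s\,(\nabla\log f_s)(\sqrt sZ)$. Then $\E|g|^2=rm$ and $\E\nabla g=m\cdot\mathrm{Id}$. The first and second order conditions in $\log s$ read
\[
m=\frac1{1+s^2/s_*^2},\qquad \E|\nabla g|^2\le r\bigl(m+2m(1-m)\bigr).
\]
But $g$ is odd, its Hermite component of degree $1$ is $mZ$, and it is not a polynomial. So $\E|\nabla g|^2>rm^2+3r(m-m^2)$, a contradiction.
\end{proof}

\begin{prop}\label{RM}
If $L$ has rank $r$ and $c_{\min}(L)\ge1$, then $\psi_L(a)\le re^{11-a/4}$ for all $a\ge64$.
\end{prop}
\begin{proof}
By (L1) and (L3) we may assume that $L$ is stable. Pairing opposite lattice vectors gives $f_s(y)\ge(2\pi s)^{-r/2}e^{-|y|^2/2s}e^{\psi_L(1/2s)}$. Take logarithms, average over the Gaussian and apply Lemma \ref{shannon}. We get $\psi_L(a)\le r(\pi e/2a)^2$, which proves the claim at $a=64$.

Take the least $r$ for which the claim fails, and maximize $e^{a/4}\psi_L(a)$ over stable $L$ and $a\ge64$. The maximum is attained with $a>64$. Thus $\psi=\psi_L$ satisfies
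\begin{equation}\label{second}
\psi''(a)\le-\psi'(a)/4 .
\end{equation}
As before $L$ is a critical point, so $\sum_{x\in L}xx^{\mathsf T}e^{-a|x|^2}$ is a scalar matrix.

We now work on the dual torus $\R^r/L^*$, with $s=a/4\pi^2$. Put $f=f_s$ and $g=\nabla\log f$, and let $\E$ refer to the density proportional to $f^2$. Put $q=\Delta f/f$ and $\mathcal D=\E|\nabla g|^2$. By Parseval's identity,
\[
\E gg^{\mathsf T}=m\cdot\mathrm{Id},\qquad rm=-4\pi^2\psi'(a),\qquad \operatorname{Var}q=16\pi^4\psi''(a).
\]

The normalized density $f^2$ is a mixture of Gaussians of variance $s/2$ centred at points of $\frac12L^*$. The function $g$ is odd about each of these points. Let $G_t=(\nabla g)*f_t$, a symmetric matrix. Let $y_t$ follow the same mixture with variance $s/2-t$. By It\^o's formula,
\[
rm=\int_0^{s/2}\E|G_t(y_t)|^2\,dt .
\]
The integrand is at most $\mathcal D$. It also satisfies a second bound. Integration by parts expresses $G_t$ as a convolution of $g$ with $\nabla f_t$. So the Cauchy--Schwarz inequality gives $\E\,G_tJ_t^{-1}G_t\le m\cdot\mathrm{Id}$. Since $G_t$ is symmetric,
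\[
\E|G_t|^2\le\E\tr(J_tG_tJ_t^{-1}G_t)\le m\tr J_t .
\]
Use the first bound for $t\le s_*$ and the second for $t\ge s_*$. By Lemma \ref{shannon},
\[
rm\le s_*\mathcal D+2mH_{L^*}(s_*)\le s_*\mathcal D+\tfrac12rm\log2 .
\]
Hence $\mathcal D\ge11.15\,rm$.

Let $q_1=\operatorname{div}g+2|g|^2$. Integration by parts gives
\[
\E q_1=0,\qquad \E qq_1=\mathcal D,\qquad \E q_1^2=\mathcal D-2\,\E\,g^{\mathsf T}(\nabla g)g .
\]
As $f(y)e^{|y|^2/2s}$ is log-convex, we have $\nabla g\ge-s^{-1}\mathrm{Id}$. Therefore
\[
\operatorname{Var}q\ge\frac{\mathcal D^2}{\mathcal D+2rm/s}\ge\mathcal D-\frac{2rm}s .
\]
This says that $\psi''\ge-(11.15/4\pi^2-2/a)\psi'>-\psi'/4$, contradicting \eqref{second}.
\end{proof}

For $z\ge1$ we put $A(z)=65+4.03\log z$.

\begin{cor}\label{RMcor}
Suppose that $L$ has rank at most $r$ and contains at least $e^{r/z}$ vectors with $|x|^2\le r$, where $z\ge1$. Then $c_{\min}(L)^2\le zA(z)$.
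\end{cor}
\begin{proof}
Proposition \ref{RM} gives $1/z\le a/c_{\min}(L)^2+e^{11-a/4}$. Take $a=64+4\log z$.
\end{proof}

\subsection{Upper bounds for the root discriminant}
Let $\varrho$ be the infimum of $c_{\min}(uI)^2N(D)^{-2/n}$ over all divisors $D=(I,u)$ of $F$. We shall bound root discriminants by $\varrho$, and $\varrho$ in terms of large sets of small height.

Both steps use the following remark. Let $W\subset L$ satisfy $c(W)=c_{\min}(L)$. Every quotient $W'$ of $W$ then has $c(W')\le c(W)$. Suppose that a lattice $Z$ is a sum of images of $W$ under maps of norm at most $1$. Adding these images one at a time, we see that
\begin{equation}\label{sum}
c(Z)\le c(W).
\end{equation}

Given distinct primes $p_2,\dots,p_q$, where $q\ge1$, write $V(x)=(x,x^{p_2},\dots,x^{p_q})$. We denote by $Y^s$ the set of products of $s$ elements of $Y$.

\begin{lem}\label{split}
Let $Y\subset F^*$ be a finite set containing $1$ and not contained in $\mu$. Put $F'=\Q(Y)$ and $k=\lfloor2n/d(Y)\rfloor$. Then the $\Q$-span of $V(Y^{qk})$ contains $F'\times0\times\dots\times0$.
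\end{lem}
\begin{proof}
Let $n'=[F':\Q]$, and let $U$ be the span of $V(Y)$ in $(F')^q\otimes\C=\C^{qn'}$. Partition the coordinates into blocks $B$, as finely as possible, so that $U^{qk}$ is the direct sum of its restrictions to the blocks. For $i\le qk$ the space $U^i|_B$ is stabilized only by the scalars. So Kneser's theorem for products of subspaces \cite[Theorem 3.3]{MZ} gives
\[
\dim U^{qk}|_B\ge qk(\dim U|_B-1)+1 .
\]

The automorphisms of $\C$ permute transitively the blocks that meet the first $n'$ coordinates. Suppose that there are $\nu$ such blocks, each with $\dim U|_B=m$. We must show that they are singletons. Each of the first $n'$ coordinates differs on $Y$ from every other coordinate, because $Y$ generates $F'$ and $h(y^p)\ne h(y)$ for $y\notin\mu$. So it is enough to exclude $m\ge2$. In that case, since $d(Y)\le\nu m$, we have
\[
n'/\nu<m(k+1)/2\le k(m-1)+1 .
\]
As $n'/\nu$ is an integer, $n'\le\nu k(m-1)$. This gives $\dim U^{qk}>qn'$, which is impossible.
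\end{proof}

\begin{lem}\label{semi}
Let $Y$ be as in Lemma \ref{split} and let $k\ge\lfloor2n/d(Y)\rfloor$ be real. Let $K\supset Y$ be a subfield of $F$ generated by elements of height at most $h_0$. Then $\rd(K)\le\varrho\,e^{2kh(Y)+kh_0}$.
\end{lem}
\begin{proof}
First let $N\subset I$ be an $O_K$-submodule of rank $m\ge1$, where $D=(I,u)$ has degree $0$. The Hermitian module $N\otimes_{O_K}O_F$ embeds isometrically in the orthogonal sum of the conjugates of $D$ over $K$. A nonzero $m\times m$ minor maps its determinant, with norm at most $1$, into a divisor of degree $0$. So $N$ has Arakelov degree at most $0$, which means that $c(N)^2\ge\rd(K)$. By scaling, $c(N)^2\ge\rd(K)N(D)^{2/n}$ for $D$ of any degree.

By Lemma \ref{split} with $q=1$, the set $Y^{\lfloor k\rfloor}$ spans $\Q(Y)$. Adjoin generators of $K$ of height at most $h_0$ one at a time. Their relative degrees $e_i$ satisfy $\sum(e_i-1)\le n/d(Y)-1\le k/2$. So $K$ is spanned by a set $T$ with $h(T)\le kh(Y)+kh_0/2$. Let $D_T=(I_T,u_T)$, where $I_T$ is the ideal generated by $T$ and $u_{T,\sigma}^{-1}=\max_{x\in T}|\sigma(x)|$. Then $N(D_T)=e^{-nh(T)}$.

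Now take any $D=(I,u)$, and $W\subset uI$ with $c(W)=c_{\min}(uI)$. Multiplication by an element of $T$ maps $uI$ into $uu_TII_T$ with norm at most $1$. The sum of the images of $W$ has finite index in an $O_K$-submodule. By \eqref{sum}, $c(W)^2\ge\rd(K)N(D)^{2/n}e^{-2h(T)}$.
\end{proof}

\begin{prop}\label{frob}
Let $X\subset F^*$ be finite and let $z\ge1$.
\begin{itemize}
\item[i)] If $\log\#X\ge n/z$, then $\varrho\le zA(z)e^{2h(X)}$.
\item[ii)] Let $Y$ and $k$ be as in Lemma \ref{semi}, with $X\subset\Q(Y)$. Suppose that $[P',P]$, where $P'\ge1$, contains $q-1\ge1$ primes unramified in $\Q(Y)$. If $\log\#X\ge qn/z$, then
\[
\varrho\le zA(z)\,e^{2P(h(X)+qkh(Y))}\,(P')^{-2+2/q}.
\]
\end{itemize}
\end{prop}
\begin{proof}
For i), apply Corollary \ref{RMcor} to the lattice of $D_X$.

For ii), we may assume that $k=\lfloor2n/d(Y)\rfloor$. Let $p_2,\dots,p_q$ be the primes, and put $p_1=1$, $F'=\Q(Y)$, $n'=[F':\Q]$ and $T=XY^{qk}$. Scale $X$ by an element of $F'$ so that $I_T$ is prime to all $p_i$. Let $L_T$ be the lattice generated by $V(T)$ in $\bigoplus_iu_T^{p_i}I_T^{p_i}$, and define $L_X$ likewise. Every $(\alpha_1,\dots,\alpha_q)\in L_T$ satisfies
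\begin{equation}\label{cong}
\alpha_i\equiv\alpha_1^{p_i}\pmod{p_i}\qquad(2\le i\le q).
\end{equation}

The vectors $V(x)\in L_X$ have squared length at most $qn$. Take $W\subset L_X$ with $c(W)=c_{\min}(L_X)$, and let $Z\subset L_T$ be the sum of the lattices $V(y)W$ for $y\in Y^{qk}$. By Corollary \ref{RMcor} and \eqref{sum}, $c(Z)^2\le zA(z)$.

We bound $c(Z)$ from below by filtering $Z$ by its coordinates. Every sublattice of $u_T^{p_i}I_T^{p_i}$ has $c^2\ge\varrho e^{-2Ph(T)}$. If the first coordinate vanishes on $W$, then \eqref{cong} makes the $i$th coordinate of $Z$ divisible by $p_i$. We gain a factor $P'$ in every dimension. Otherwise, by Lemma \ref{split}, $Z\cap(F'\times0\times\dots\times0)$ has rank $n'$. As the $p_i$ are unramified, \eqref{cong} shows that this sublattice lies in $p_2\cdots p_qI_T$. We gain a factor $(P')^{(q-1)n'}$ in the covolume of $Z$, whose rank is at most $qn'$. In both cases $c(Z)^2\ge\varrho e^{-2Ph(T)}(P')^{2-2/q}$.
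\end{proof}

\section{Case 1: $\delta\ge e^{-117.5}$}\label{case1}

From now on we write $\lambda=\log(1/\delta)$.

\begin{prop}\label{pro1}
If $\delta\ge e^{-117.5}$, then $\cN(\delta)\le3.137\,\delta n$. If moreover $\delta\le10^{-6}$, then
\begin{equation}\label{slope}
\cN(\delta)\le(1.00016+38\sqrt\delta)\,\frac{\lambda+6.32}{4\pi^2}\,\delta n .
\end{equation}
\end{prop}
\begin{proof}
For $\delta\le10^{-6}$, apply Lemma \ref{small} and Corollary \ref{LPcor} with $d=n$, $\xi=\sqrt\delta$ and $\eta=\sqrt{\delta/6}+\delta/2$. This gives \eqref{slope}, whose coefficient is less than $3.137$.

For $10^{-6}\le\delta\le0.04$, use Lemma \ref{LP} with $J=1$, $\Pi_1=1$ and $\nu_1=0.15\delta$. By Lemma \ref{small} and Jensen's inequality, we have $\eta(T)\le0.509\sqrt\delta$ and may take $a_1=0.724$. The sum in the hypothesis exceeds $0.517\sqrt\delta$, and $\Phi(0.15\delta)<2.6\delta$.

Let $\delta\ge0.04$. Consider $m$ complex numbers at mean square distance $s$ from some point. The average of $\log|z-z'|$ over distinct pairs is at most $\frac12\log(2s)-\frac14+o(1)$ as $m\to\infty$. Indeed, the equilibrium measure of a Gaussian weight is uniform on a disc \cite[Chapters III.1 and IV.6]{ST}. Apply this at each embedding to $m$ points of $uI$ in a ball of squared radius $0.82n$. Their differences satisfy $\prod_\sigma|u_\sigma\sigma(x-y)|\ge1$, while $\frac12\log1.64<\frac14$. By concavity of the logarithm, $m$ is bounded. Covering the ball of squared radius $(1+\delta)n$ by such balls \cite{Ro}, we obtain
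\[
\cN(\delta)\le\frac n2\log\frac{1+\delta}{0.82}+O(\log n)\le3\delta n. \qedhere
\]
\end{proof}

\section{Case 2: $n^{-1/10}\le\delta<e^{-117.5}$}\label{case2}

Theorem \ref{count} follows from Proposition \ref{pro1} and the next result.

\begin{prop}\label{pro2}
If $n^{-1/10}\le\delta<e^{-117.5}$, then $\cN(\delta)\le\bigl(3.141-\frac1{2\lambda}\bigr)\delta n$.
\end{prop}

Suppose that this fails for $S=S(D,\delta)$. We choose $\lambda$ within $1$ of the infimum of the values for which it fails. Put
\[
(\alpha,k)=\begin{cases}(4.7,\ 3)&\text{if }\lambda\le130,\\ \bigl(23\lambda^{-1/3},\ \lambda/(5.5\alpha)\bigr)&\text{if }\lambda>130,\end{cases}
\]
and
\[
\delta_1=\frac{\alpha\delta}{100},\qquad\lambda_1=\log\frac1{\delta_1},\qquad c=\sqrt{\frac{4.6\lambda_1}\alpha},\qquad M=\frac{1.13k^2\lambda_1}\alpha .
\]
Near $\lambda=117.5$, where the estimates are tightest, we have $\lambda_1\approx120.56$, $c\approx10.86$ and $M\approx261$. Since $\delta n\ge n^{9/10}$, errors of size $O(n^{4/5})$ in logarithms of cardinalities are negligible.

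Let $K$ be the field generated by the elements of $F$ of height at most $10^{-3}/k$. It is Galois over $\Q$. As $\#S$ is much larger than $w$, Lemma \ref{small} provides $x,y\in S$ with $0<h(x/y)\le0.41\sqrt\delta$. Then $x/y\in K$, and Theorem \ref{JT} gives
\begin{equation}\label{rdlow}
\rd(K)\ge\tfrac12e^{\lambda/4}.
\end{equation}
We shall contradict this after three lemmas.

\begin{lem}\label{span}
Let $Y$ satisfy the hypotheses of Corollary \ref{LPcor} with $\xi\le2\cdot10^{-4}$ and $\eta^2\ge\delta/300$. If $\log\#Y\ge2.99\,\alpha\eta^2n$, then $\lfloor2n/d(Y)\rfloor\le k$.
\end{lem}
\begin{proof}
Corollary \ref{LPcor} with $d=d(Y)$ gives $11.8\,\alpha\omega\le\lambda+9.24+2\log\omega$. This implies $n/d<2$ if $\lambda\le130$, and $n/d\le\lambda/(11\alpha)$ if $\lambda>130$.
\end{proof}

The excess \eqref{excess} is not a quadratic form in $\ell^D(x)$. The next lemma replaces it by one. The idea is that a product of many random elements of $S$ shows where each factor has large coordinates, while revealing little else about it.

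\begin{lem}\label{cond}
\begin{itemize}
\item[i)] There are a finite set $\cV$, consisting of all embeddings and some prime ideals, and weights $\rho_v\ge1$ with $\sum_{v\in\cV}\rho_v\le1.0001n$, with the following property. The lattice $\Gamma$ of vectors $\ell(x)$ supported on $\cV$, with $|\ell|^2=\sum_v\ell_v^2/\rho_v$, satisfies $\psi_\Gamma(\alpha)\ge1.3\,\delta_1n$.
\item[ii)] We have $\rd(K)\le\varrho\,e^{0.11k\alpha}$.
\end{itemize}
\end{lem}
\begin{proof}
Put $m=\lfloor\lambda^{-4}/\delta\rfloor$, $\delta_*=(1+\delta)^m-1$ and $\delta'=(1+1/\lambda)\delta_*$. Choose $x_1,\dots,x_m\in S$ and $g_1,\dots,g_m\in G$ independently and uniformly. The product $y=\prod g_i(x_i)$ lies in the lattice of $D'=\sum g_iD$. Write
\[
t_v=\ell_v^{g_1D}(g_1x_1),\qquad \ell_v^{D'}(y)=t_v+t_v' .
\]
Then $t$ and $t'$ are independent. By symmetry, $\E e^{2t_\sigma}\le1+\delta$ and $\E t_\sigma\ge0$. It follows that $\E\phi(t'_\sigma)\le\delta_*$ and $\E\,\cE_{D'}(y)\le\delta_*n$. So the event $y\in S(D',\delta')$ has probability at least $1/(\lambda+1)$. From now on we condition on it. This multiplies expectations of nonnegative variables by at most $\lambda+1$.

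The variable $U=(g_1,\dots,g_m,y)$ takes at most $n^me^{\cN(\delta')}$ values. By subadditivity of the Shannon entropy,
\begin{equation}\label{entropy}
H(x_1\mid U)\ge\log\#S-\cN(\delta')/m-1\ge0.525\,\alpha\delta n .
\end{equation}
To check the last inequality, note that $19\le\log(1/\delta')\le4\log\lambda$ and $\delta'/m\le(1+1.01/\lambda)\delta$. If $\lambda\le10^{12}$, then \eqref{slope} shows that the middle term is at least $(2.974-0.1026\log\lambda)\delta n$. If $\lambda>10^{12}$, then Proposition \ref{pro1} and the choice of $\lambda$ show that it is at least $\bigl(\min(0.004,\frac1{8\log\lambda})-\frac4\lambda\bigr)\delta n$. Both bounds suffice.

i) Let $\cV$ consist of the embeddings and the primes with $\ell_{\mathfrak p}^{D'}(y)\ne0$. Put
\[
\rho_\sigma=1+10^4\phi(\ell^{D'}_\sigma(y)),\qquad\rho_{\mathfrak p}=2\cdot10^4|\ell^{D'}_{\mathfrak p}(y)| .
\]
The sum of these weights is at most $(1+10^4\delta')n\le1.0001n$. The vector $t$ is supported on $\cV$, and $t_{\mathfrak p}^2/\rho_{\mathfrak p}\le|t_{\mathfrak p}|$.

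If $t_\sigma\ge-0.03$, then $t_\sigma^2\le0.5101\phi(t_\sigma)$. At most $\delta n/\phi(-0.03)$ embeddings have $t_\sigma<-0.03$. For these, $t'_\sigma\le|t_\sigma|/2$ implies $\rho_\sigma\ge10^4\phi(t_\sigma/2)$, and hence $t_\sigma^2/\rho_\sigma\le\phi(t_\sigma)/2$. Before conditioning, the event $t'_\sigma>|t_\sigma|/2$ has probability at most $2\delta_*/t_\sigma^2$ given $t$. Altogether,
\[
\E\sum_v t_v^2/\rho_v\le\Bigl(0.5101+\frac{2(\lambda+1)\delta_*}{\phi(-0.03)}\Bigr)\delta n\le0.511\,\delta n .
\]
Given $U$, the vector $t$ lies in a translate of $\Gamma$ and determines $x_1$ up to $\mu$. By the Gibbs inequality and (L1),
\[
H(x_1\mid U)\le0.511\,\alpha\delta n+\E\,\psi_\Gamma(\alpha)+\log w .
\]
Comparing with \eqref{entropy}, we find a value of $U$ with $\psi_\Gamma(\alpha)\ge0.013\,\alpha\delta n$.

ii) Put $\tau=\alpha/20$ and $e_\sigma=\lceil(t_\sigma-\tau-\ell^{D'}_\sigma(y)^+)^+\rceil$. Then $e_\sigma\le\phi(t_\sigma)/\phi(\tau)$, and $e_\sigma=0$ unless $t'_\sigma<-\tau$. Since $\phi(\tau)\phi(-\tau)\ge3\tau^4$, we get $\E\sum e_\sigma\le0.35\lambda^{-3}\tau^{-4}\delta n$. So the entropy of $(e_\sigma)$ is at most $0.4\lambda^{-2}\tau^{-4}\delta n\le0.005\,\alpha\delta n$.

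By \eqref{entropy}, some value of $(U,(e_\sigma))$ is compatible with a set $Y_0\subset S(g_1D,\delta)$ of at least $e^{0.52\alpha\delta n}$ values of $g_1x_1$. By construction,
\[
h(Y_0)\le\tau+\sqrt{\delta'}+\delta/\phi(\tau)\le0.051\alpha .
\]
Lemmas \ref{small} and \ref{span} give $\lfloor2n/d(Y_0)\rfloor\le k$. After division by one of its elements, $Y_0$ lies in $K$. Now apply Lemma \ref{semi}.
\end{proof}

For a subfield $F'\subset F$, let $\Gamma(F')\subset\Gamma$ be the sublattice coming from elements of $F'$. Choose $F'$ minimal subject to
\[
[F:F']\le e^{\lambda/10},\qquad\psi_{\Gamma(F')}(\alpha)\ge\Bigl(1.3-\frac{\log[F:F']}\lambda\Bigr)\delta_1n .
\]
Let $\Lambda\subset\Gamma(F')$ be the step of the filtration (L3) formed by the quotients with $c_i\le c$. By (L1) and Proposition \ref{RM},
\begin{equation}\label{quot}
\psi_{\Gamma(F')}(\alpha)-\psi_\Lambda(\alpha)\le2ne^{11-1.15\lambda_1}\le\frac{\delta_1n}{4\lambda}.
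\end{equation}
So $\psi_\Lambda(\alpha)\ge1.19\,\delta_1n$ and $c(\Lambda)\le c$. Let $r$ be the rank of $\Lambda$, and put
\[
\varepsilon=\max(r/n,\delta_1),\qquad b=\sqrt{M\varepsilon}.
\]

\begin{lem}\label{sets}
\begin{itemize}
\item[i)] There is a set $X\subset F'$ with $\log\#X\ge0.99\,\varepsilon n$ and $h(X)\le13b$.
\item[ii)] If $b\le5\cdot10^{-4}$, there is a set $Y\not\subset\mu$ with $1\in Y$, $\Q(Y)=F'\subset K$, $h(Y)\le b/k$ and $\lfloor2n/d(Y)\rfloor\le k$.
\end{itemize}
\end{lem}
\begin{proof}
Let $s>0$, and choose $\ell\in\Lambda$ with probability proportional to $e^{-|\ell|^2/2s^2}$. Let $s_v$ be $s$ times the norm of the linear form $\ell_v$ on $\Lambda\otimes\R$. We discard the $v$ with $s_v=0$. Then $\sum s_v^2/\rho_v=rs^2$, so $\sum s_v\le1.0001\,sn\sqrt\varepsilon$. Put $t=1.5\sqrt{\lambda_1}$ and $e_v=\lceil(\ell_v/s_v-t)^+\rceil$. By (L1), $\E e_v\le1.01\delta_1^{9/8}$ and $\E|\ell|^2\le rs^2$.

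With probability at least $1/4$, each of $\sum e_v$, $\sum e_vs_v$ and $|\ell|^2$ is at most four times its mean. On this event, $(e_v)$ takes at most $\exp(2n\Phi(4.04\delta_1^{9/8}))\le\exp(\delta_1n/5\lambda)$ values. Fix the most likely value of $(e_v)$ and of $\lfloor|\ell|^2/2s^2\rfloor$. Choose one representative in $F'$ for each of the corresponding vectors. We obtain a set $T_s$ and a number $R\le4\varepsilon ns^2$ such that $|\ell(x)|^2\le R$ on $T_s$, and
\begin{equation}\label{Ts}
h(T_s)\le1.001\,ts\sqrt\varepsilon,\qquad\log\#T_s\ge\psi_\Lambda\Bigl(\frac1{2s^2}\Bigr)+\frac R{2s^2}-\frac{\delta_1n}{4\lambda}.
\end{equation}
For $s_0=(2\alpha)^{-1/2}$, the first bound is at most $b/k$.

i) Take $X=T_s$ with $s=ec/\sqrt{2\pi}$. Then $1\le s/s_0\le3.29\sqrt{\lambda_1}\le13k$. Moreover, $\psi_\Lambda(1/2s^2)$ is at least $r$ by (L2), and at least $\psi_\Lambda(\alpha)\ge\delta_1n$.

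ii) Let $Y$ be $T_{s_0}$ divided by one of its elements. All its elements have height at most $h(Y)\le b/k$, so $Y\subset K$. Put $\eta^2=1.0001(R/n+\delta/100)/3$. By \eqref{gini} and the Cauchy--Schwarz inequality, $\eta(Y)\le\eta\le b/k$. By \eqref{Ts}, $\log\#Y\ge2.99\,\alpha\eta^2n$. So Lemma \ref{span} applies with $u=u_Y$ and $\xi=b/k$.

In particular $[F:\Q(Y)]\le k\le e^{\lambda/10}$. By (L1), \eqref{quot} and \eqref{Ts},
\[
\psi_{\Gamma(\Q(Y))}(\alpha)\ge\log\#Y-\alpha R\ge\psi_{\Gamma(F')}(\alpha)-\frac{\delta_1n}{2\lambda}.
\]
Since $\frac12<\log2$, the minimality of $F'$ forces $\Q(Y)=F'$.
\end{proof}

We now bound $\rd(K)$ from above, according to the size of $b$. Recall that $1/\varepsilon=M/b^2$. Put
\[
B_1=40\,M\,A(5\cdot10^6M)\,e^{1.11c+0.11k\alpha},\qquad B_2=6.2\cdot10^5\,M\,A(41/\delta_1)\,e^{\lambda_1/40}.
\]

\subsection{Case 2a: $b\ge5\cdot10^{-4}$}

\begin{lem}\label{2a}
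If $b\ge5\cdot10^{-4}$, then $\rd(K)\le B_1$.
\end{lem}
\begin{proof}
By Lemma \ref{cond} ii), it is enough to show that $\varrho\le40MA(5\cdot10^6M)e^{1.11c}$.

If $b\le1/2$, apply Proposition \ref{frob} i) to $X$, with $z=M/(0.99b^2)$. In this range $e^{26b}/(0.99b^2)\le4.1\cdot10^6\le40e^{1.11c}$.

If $b\ge1/2$, then $r\ge n/4M$. By Vaaler's theorem \cite{Va}, the cube $|\ell_v|\le0.5545\,c\sqrt{\rho_v}$ meets $\Lambda\otimes\R$ in a set of volume at least $(1.109c)^r$. Some translate of this set within $\Lambda\otimes\R$ contains at least $e^{r/10}$ points of $\Lambda$. Their representatives form a set $X'$ with $2h(X')\le1.11c$. Apply Proposition \ref{frob} i) with $z=40M$.
\end{proof}

\subsection{Case 2b: $b\le5\cdot10^{-4}$}

\begin{lem}\label{2b}
If $b\le5\cdot10^{-4}$, then $\rd(K)\le B_2$.
\end{lem}
\begin{proof}
Write $A=A(41/\delta_1)$. Lemmas \ref{semi} and \ref{sets} give $\rd(K)\le1.003\varrho$. By Proposition \ref{frob} i), $\rd(K)\le1.03MA/b^2$. By \eqref{rdlow}, $1.03MA\le\rd(K)^{1/2}$. Hence $\rd(K)\le b^{-4}$.

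Each prime $p$ ramified in the Galois field $K$ contributes at least $\sqrt p$ to $\rd(K)$. So at most $8\log(1/b)/\log P'$ primes $p\ge P'$ ramify in $K$. For both choices of $P'$ below, this bound is less than $15$. We also use that $[P/2,P]$ contains at least $23$ primes if $P\ge300$, and that $[0.99P,P]$ contains at least $53$ primes if $P\ge10^7$. Both facts follow from the explicit estimates in \cite{RoS,Sc} and, for small $P$, a table of primes.

Suppose first that $b\ge10^{-9}$. Apply Proposition \ref{frob} ii) with
\[
q=10,\qquad P=\max\Bigl(300,\frac1{23b}\Bigr),\qquad P'=\frac P2,\qquad z=\frac{10.11M}{b^2}.
\]
In this range $b^{-2}e^{46Pb}(P/2)^{-1.8}\le4.9\cdot10^5$. So $\rd(K)\le5\cdot10^6MA\le B_2$.

Suppose now that $b\le10^{-9}$. Take
\[
q=40,\qquad P=\frac1{53b},\qquad P'=0.99P,\qquad z=\frac{40.5M}{b^2}.
\]
Then
\[
\rd(K)\le1.003\cdot40.5\cdot53^2\,e^2\,0.99^{-1.95}MAP^{1/20}\le8.61\cdot10^5MAP^{1/20}.
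\]
Finally $P\le1/(53\sqrt{M\delta_1})\le e^{\lambda_1/2}/850$, so $P^{1/20}\le0.714\,e^{\lambda_1/40}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro2}]
Regard $B_1$ and $B_2$ as functions of $\lambda$. On each of the intervals $[117.5,130]$ and $(130,\infty)$, their logarithmic derivatives are less than $1/4$. So it suffices to compare them with $\frac12e^{\lambda/4}$ at the left endpoints.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\lambda$&$B_1\le$&$B_2\le$&$\frac12e^{\lambda/4}\ge$\\ \hline
$117.5$&$1.3\cdot10^{12}$&$1.9\cdot10^{12}$&$2.8\cdot10^{12}$\\ \hline
$130^+$&$3.1\cdot10^{13}$&$1.0\cdot10^{13}$&$6.5\cdot10^{13}$\\ \hline
\end{tabular}
\end{center}

Thus Lemmas \ref{2a} and \ref{2b} contradict \eqref{rdlow}.
\end{proof}

\section{Case 3: $\delta\le n^{-1/10}$}\label{case3}

\begin{lem}\label{tail}
For every $D=(I,u)$ of degree $0$,
\[
\sum_{x\in I,\ \cE_D(x)>n^{1/10}}\|ux\|^4e^{-\pi\cE_D(x)}\le\exp(-n^{1/10}).
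\]
\end{lem}
\begin{proof}
Since $3.141<\pi$, Theorem \ref{count} disposes of the terms with $\cE_D(x)\ge n^{9/10}$. The quotients of the other $x$ have height at most $n^{-1/20}$. By Theorem \ref{AD}, they generate a group of rank at most $20$, in which nonzero heights are at least $n^{-2}$. So the number of these $x$ is at most $w(1+2n^2)^{20}=n^{O(1)}$.
\end{proof}

\begin{prop}\label{rankone}
There is a $G$-stable group of units $B$ such that $x/y\in B$ whenever $x,y\in S(D,n^{-9/10})$ for some $D$. Either $B=\mu$, or $B=\mu\times\langle\epsilon\rangle$. In the second case $\ell_\sigma(\epsilon)=\pm a/\sqrt n$, with each sign occurring $n/2$ times, and $a\gg(\log\log n)^{-1/2}$.
\end{prop}
\begin{proof}
Let $B_0\subset F^*$ be generated by the elements of height at most $n^{-9/20}$. It contains all the quotients $x/y$ in question. By Theorem \ref{AD} its rank is at most $2$. If the rank is $0$ we take $B=\mu$, so assume that it is positive.

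The group $G$ acts on $B_0/\mu$ through a group of order at most $12$. Let $F_0$ be the fixed field of the kernel. Then $x^w\in F_0$ for all $x\in B_0$. By Northcott's theorem, $w\gg n^{9/20}$.

Put $F_1=F_0(\mu)$ and $B'=B_0\cap F_1$. By Kummer theory,
\[
[B_0:B']\le[F:F_1]\le n/\varphi(w)\ll n\log\log n/w .
\]
By Sah's lemma, $H^1(\Gal(F_1/F_0),\mu)$ is killed by the number $w_0$ of roots of unity in $F_0$, which is bounded. So $x^{w_0}\in F_0^*\mu$ for $x\in B'$. Thus the nonzero heights in $B'$ exceed an absolute constant $c_0>0$.

If $B_0$ had rank $2$, then $B_0/\mu$ would have $\gg n^{9/10}$ elements of height at most $c_0/2$. They would be distinct modulo $B'$, contradicting the bound on the index. So $B_0=\mu\times\langle\epsilon\rangle$ and $[F_0:\Q]\le2$. Moreover, $\epsilon^f\in F_0^*\mu$ for
\[
f=\min(w,w_0[B_0:B'])\ll\sqrt{n\log\log n}.
\]

If $\epsilon$ is not a unit, then $\sum_{\mathfrak p}|\ell_{\mathfrak p}(\epsilon)|\gg n/f$. By \eqref{excess}, the quotients $x/y$ then lie in $\mu$, and we take $B=\mu$. If $\epsilon$ is a unit, then $F_0$ is real quadratic and $|\ell_\sigma(\epsilon)|\gg1/f$. We take $B=B_0$.
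\end{proof}

Let $\mathcal H$ be the space of real vectors $t=(t_\sigma)$ with $t_\sigma=t_{\bar\sigma}$ and $\sum t_\sigma=0$. For $t\in\mathcal H$, put $D_t=(O_F,e^t)$ and
\[
\Theta(t)=\sum_{x\in B/\mu}e^{-\pi\cE_{D_t}(x)} .
\]
Call $t$ \textit{reduced} if it is a shortest vector of $t+\ell(B)$.

\begin{lem}\label{peak}
If $t$ is reduced, then $\Theta(0)-\Theta(t)\ge n^{-1}\min(|t|^2,1)$.
\end{lem}
\begin{proof}
We have $\sum_\sigma\phi(t_\sigma)\gg\min(|t|^2,1)$, which settles the case $B=\mu$. Otherwise write $t=(z/a)\ell(\epsilon)+t'$, with $t'\perp\ell(\epsilon)$ and $|z|\le a/2$. Then $|t|^2=z^2+|t'|^2$. The coordinates of $t'$ sum to zero on each of the two sets where $\ell_\sigma(\epsilon)$ is constant. So, with $y=(z+ja)/\sqrt n$,
\[
\cE_{D_t}(\epsilon^j)\ge n(\cosh2y-1)+e^{-2|y|}\sum_\sigma\phi(t'_\sigma).
\]
Put $g_n(z)=\exp\bigl(-\pi n(\cosh(2z/\sqrt n)-1)\bigr)$ and $\theta_n(z)=\sum_jg_n(z+ja)$. Then $\Theta(0)=\theta_n(0)$ and $\Theta(t)\le\theta_n(z)$. If $|z|\le1$, the term $j=0$ gives $\theta_n(z)-\Theta(t)\gg\min(|t'|^2,1)$.

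It remains to bound $\theta_n(0)-\theta_n(z)$ from below. Let $\theta(z)=\sum_je^{-2\pi(z+ja)^2}$. By Poisson summation,
\[
\theta(0)-\theta(z)=\frac1{a\sqrt2}\sum_je^{-\pi j^2/2a^2}\Bigl(1-\cos\frac{2\pi jz}a\Bigr)\gg e^{-\pi/2a^2}\min(z^2,1).
\]
Here we keep $j=\pm1$ if $a\le2$, and $|j|\le a$ otherwise. By Proposition \ref{rankone}, $e^{-\pi/2a^2}\ge(\log n)^{-O(1)}$.

The function $g_n(z)-e^{-2\pi z^2}$ and its second derivative are $O(n^{-1}e^{-z^2})$. So the even function $\theta_n-\theta$ and its second derivative are $O(n^{-1/2})$. Therefore $\theta_n(0)-\theta_n(z)\ge(\log n)^{-O(1)}\min(z^2,1)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Let $D=(I,u)$ have degree $0$ and nontrivial class. Write $e^{h^0(D)}=1+we^{-\pi n}f(D)$, where $f(D)$ is the sum of $e^{-\pi\cE_D(x)}$ over the nonzero $x\in I$ modulo $\mu$. We have $f(D_0)\ge\Theta(0)\ge1$, and we must show that $f(D)<f(D_0)$.

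If $S(D,n^{-9/10})$ is empty, then $f(D)<1$ by Lemma \ref{tail}. Otherwise, pick $x_0$ in this set. By Lemma \ref{tail} and Proposition \ref{rankone}, the elements outside $x_0B$ contribute at most $\exp(-n^{1/10})$ to $f(D)$.

Suppose first that $x_0$ does not generate $I$. Then $\ell^D_\sigma(x_0)=\nu+t_\sigma$, with $t\in\mathcal H$ and $n\nu\ge\log2$. For $x\in B$ we get $\cE_D(x_0x)\ge\cE_{D_t}(x)+2\log2$. By Lemma \ref{peak} and the periodicity of $\Theta$,
\[
f(D)\le2^{-2\pi}\Theta(0)+\exp(-n^{1/10})<\Theta(0).
\]

Suppose now that $x_0$ generates $I$. Then $D$ is equivalent to $D_t$ for a reduced $t\ne0$, in such a way that $x_0B$ corresponds to $B$. Write $f(D_t)=\Theta(t)+R(t)$. If $|t|\ge1$, then $R(t)\le\exp(-n^{1/10})$, and Lemma \ref{peak} gives $f(D)<\Theta(0)$.

Finally let $|t|\le1$. The function $R$ is $G$-invariant, and $\mathcal H$ has no nonzero $G$-invariant vector. So the gradient of $R$ vanishes at $0$. On the unit ball of $\mathcal H$, the excess $\cE_{D_t}(1)$ is bounded. By Proposition \ref{rankone}, every term of $R$ has excess greater than $n^{1/10}$ there. Lemma \ref{tail} then bounds the second directional derivatives of $R$, and we obtain
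\[
|R(t)-R(0)|\ll\exp(-n^{1/10})|t|^2 .
\]
By Lemma \ref{peak}, $f(D_0)-f(D)\ge|t|^2/2n>0$. \qed

\end{document}
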